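# Online Paging with Laminar Requests of Arbitrary Height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two generalizations of online paging introduced by Chrobak, Haney, Liaee, Panigrahi, Rajaraman, Sundaram, and Young (STACS 2023). In *slot-laminar* paging, a request names a page and a set of cache slots, one of which must hold the page. In *page-laminar* paging, a request names a set of pages, one of which must be cached. In both problems the requestable sets form a laminar family. For a cache of size $k$ and a family of height $h$, Chrobak et al. obtained the competitive ratios of ordinary paging multiplied by $h$ or $h^2$, and asked whether this multiplicative dependence can be removed.

For page-laminar paging we settle the question: the optimal ratio is $\Theta(h+k)$ for deterministic algorithms and $\Theta(h+\log k)$ for randomized ones. For slot-laminar paging we remove the height altogether, with a randomized ratio of $O(\log^3 k)$ and a deterministic ratio of $O(k\log^2 k)$. Both are within a factor $O(\log^2 k)$ of optimal. The best previous bounds independent of the height were $O(k\log k)$ and $O(k^2)$, respectively. Our main tools are a labeling scheme that decides which copy of a page a request refers to, and a placement rule that absorbs any change of constraint with $O(\log k)$ moves.

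## I. Introduction

Paging is one of the basic problems of competitive analysis. An algorithm manages a cache of $k$ slots and must hold each requested page when the request arrives. The optimal ratio is $k$ for deterministic algorithms [14] and $\Theta(\log k)$ for randomized algorithms [11].

The classical model treats all slots alike, but real caches are often partitioned. Some slots may be private to a core, some shared by a group of cores, and some available to everyone. To model this, Chrobak et al. [9] let each request specify the slots that may serve it. They showed that with arbitrary slot sets, the optimal ratios are exponentially worse than for paging. This motivates the hierarchical case. A family of nonempty sets is *laminar* if any two members are disjoint or nested. Its *height* $h$ is the largest number of sets in a chain. There are two problems.

- **SlotLaminar.** We are given a laminar family $\mathcal S$ of sets of slots. A request $(p,S)$ with $S\in\mathcal S$ is served if some slot in $S$ holds page $p$. A page may occupy several slots.
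- **PageLaminar.** We are given a laminar family $\mathcal P$ of sets of pages. A request $P\in\mathcal P$ is served if the cache holds some page of $P$.

The cache starts empty. Loading a page into a slot costs 1, even if the page is already in another slot, and eviction is free. An algorithm is $c$-competitive if, on every fixed sequence, its expected cost is at most $c\cdot\mathrm{OPT}$ plus a term depending only on $k$ and $h$. We assume without loss of generality that the offline optimum evicts a page only to load another.

Chrobak et al. proved ratios of $hk$ and $hH_k$ for PageLaminar, and of $(2h-1)k$ and $3h^2H_k$ for SlotLaminar. In each pair the first bound is deterministic and the second is randomized, and $H_k$ is the $k$th harmonic number. Among their open problems, they ask whether PageLaminar admits ratios $O(h+k)$ and $O(h+\log k)$, and whether SlotLaminar admits $O(k)$ and $O(\log k)$. We answer the first question completely.

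**Theorem 1.** *PageLaminar has a deterministic $3(h+k)$-competitive algorithm and a randomized $(15h+12H_k)$-competitive algorithm. Over families of height at most $h$, the optimal ratios are $\Theta(h+k)$ and $\Theta(h+\log k)$, respectively.*

SlotLaminar presents two further difficulties. First, knowing which pages to keep does not tell us where to keep them. Suppose pages $p_1,\dots,p_{k-1}$ occupy slots $1,\dots,k-1$, and $p_i$ must stay within the first $i+1$ slots. A new page that needs slot 1 then forces all of them to move.

Second, a page may be needed in several disjoint sets, and a request to a larger set does not reveal which copy is still useful. A wrong guess may have to be corrected once per level.

Our main technical result shows that neither difficulty costs more than a polylogarithmic factor.

**Theorem 2.** *For every laminar family, SlotLaminar has a randomized $O(\log^3 k)$-competitive algorithm and a deterministic $O(k\log^2 k)$-competitive algorithm.*

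The height can be as large as $k$, so the randomized bound is an exponential improvement in the worst case. Theorem 2 falls short of the ratios $O(\log k)$ and $O(k)$ by a factor of $\log^2 k$, and we leave that gap open.

We also obtain an improvement for shallow families. Lemma 5.1 of [9] converts an online $f_h(k)$-competitive algorithm for PageLaminar into a $3hf_h(k)$-competitive algorithm for SlotLaminar. Together with Theorems 1 and 2, this gives the following.

**Corollary 3.** *The randomized competitive ratio of SlotLaminar is $O(\min\{h(h+\log k),\ \log^3 k\})$.*

**Related Work.** For arbitrary slot sets, Chrobak et al. [9] proved lower bounds of $\Omega(2^k/\sqrt k)$ (deterministic) and $\Omega(k)$ (randomized). Hwang [12] recently gave a randomized upper bound of $O(k\log k)$. When every request allows either all slots or exactly one, Castenow et al. [7] placed the deterministic ratio between $2k-1$ and $2k+14$. Buchbinder, Chen, and Naor [6] studied restricted caching, where each page has one fixed set of slots. Requests for arbitrary sets of pages were studied by Feuerstein [10] and by Chiplunkar and Vishwanathan [8], and weighted requests for chains of pages by Bansal, Naor, and Talmon [4].

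In terms of techniques, our proofs build on the following ideas.

- Page-slot pairs, and the rule of representing a set by following its most recent requests, appear in [9]. There the rule loses a factor of $h$.
- We count changes of representative by the heavy-light argument of Sleator and Tarjan [13].
- Our covering constraints follow Bansal, Buchbinder, and Naor [3]. Doubling and random thresholds follow Alon et al. [1].
- Our placement rule uses a balanced tree decomposition as in top trees [2]. Brodal et al. [5] use a balanced hierarchy for dynamic matching in convex bipartite graphs.
- Our PageLaminar algorithm extends randomized marking [11].

**Paper Organization.** Section II proves Theorem 2. Section III proves the upper bounds in Theorem 1, and the appendix gives the matching lower bounds.

## II. Paging with laminar slot sets (SlotLaminar)

In this section we prove Theorem 2. We first compute a fractional solution that says how far each copy of a page may be displaced. We then round it to one constraint per copy, and finally assign copies to slots.

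Assume $k\ge2$, and write $\lg$ for $\log_2$. Adding sets to $\mathcal S$ only allows more requests. We may therefore assume that $\mathcal S$ is the node set of a binary tree $T$. The root $r$ is the set of all slots, the leaves are the single slots, and each internal node is the disjoint union of its two children. The tree has fewer than $2k$ nodes, and at most $k$ of them lie on any root-to-leaf path.

Let $\bar v$ denote the sibling of $v$. In each pair of siblings, call a largest one *heavy* and the other *light*. A root-to-leaf path has at most $\lg k$ light nodes.

### A. Fractional Formulation

A *label* is a pair $\lambda=(p,s)$. It stands for a copy of page $p$ whose *home* is slot $s$. For every node $v\ni s$ we keep a variable $z_\lambda(v)\ge0$. It weighs the hypothesis that this copy belongs outside $v$ but inside the parent of $v$. The variable $z_\lambda(r)$ weighs the hypothesis that the copy is not needed at all. For a node $V\ni s$, let
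$$y_\lambda(V)=\sum_{v\supseteq V}z_\lambda(v).$$

The request sequence is divided into *epochs*. At the start of an epoch, $z_\lambda(r)=3$ for every label, and all other variables are 0. A label is *touched* once its root variable has been set to 0 in the epoch. The variables of untouched labels do not change.

Let $n$ be the number of touched labels, and let $L_V$ be the set of touched labels with home in $V$. The epoch ends after the first request that makes $n\ge6k^2$.

Each request $(p,S)$ receives a label $\lambda^*=(p,s)$ with $s\in S$. After the request is processed, two properties hold.

1. *Property 1:* $y_{\lambda^*}(S)=0$.
2. *Property 2:* for every node $V$, $\ \sum_{\lambda\in L_V}\max\{0,\,1-y_\lambda(V)\}\le|V|$.

Let $\delta=1/(2k^2)$. For an epoch, let $\Delta$ be the sum of the absolute values of all changes to variables, and let $\mathrm{OPT}_e$ be the cost that the offline optimum incurs during the epoch. The next two subsections prove the following lemma.

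**Lemma 4.** *A deterministic online procedure maintains Properties 1 and 2 so that, in every epoch:*

*(a) $n\le7k^2$, and every change to a variable has size at least $\delta$;*

*(b) $n+\Delta=O((\mathrm{OPT}_e+k)\lg k)$;*

*(c) $\mathrm{OPT}_e\ge k$ if the epoch is complete.*

### B. Labeling Scheme

For each page $p$, every internal node has a *pointer* to one of its children. At the start of an epoch, all pointers lead to heavy children. Let $\mathrm{rep}(v)$ be the label $(p,s)$, where $s$ is the leaf reached from $v$ by following the pointers of $p$.

On request $(p,S)$, we visit the nodes $c$ on the path from $r$ down to $S$, in that order. At each one we perform two steps.

- **Flip.** This step applies only if $c\ne r$ and the parent of $c$ points to $\bar c$. Let $\lambda=\mathrm{rep}(r)=\mathrm{rep}(\bar c)$ and $\lambda'=\mathrm{rep}(c)$. Record $a=z_{\lambda'}(r)$ and $b=z_\lambda(\bar c)$, and set these two variables to 0. Then make the following *transfers*, skipping any that is smaller than $\delta$:
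  - add $a/2$ to $z_\lambda(r)$;
  - add $b\,|\bar u|/(2|c|)$ to $z_{\lambda'}(u)$, for every node $u\subsetneq c$ containing the home of $\lambda'$.

  Finally, turn the parent's pointer to $c$.
- **Reset.** Set $z_{\mathrm{rep}(r)}(v)=0$ for all $v\supseteq c$.

After visiting $S$, we let $\lambda^*=\mathrm{rep}(r)$. Property 1 now holds. We restore Property 2 by repeating a third step.

- **Doubling.** Choose a node $V$ that violates Property 2, and let $A=\{\lambda\in L_V:y_\lambda(V)<1\}$. For every $\lambda\in A$ and $v\supseteq V$, replace $z_\lambda(v)$ by $2z_\lambda(v)+\delta$. The only exceptions are the variables $z_{\lambda^*}(v)$ with $v\supseteq S$, which stay at 0.

The transfers are what make a change of label cheap. A flip may mean that we were using the wrong label for a copy. Relearning the variables of both labels would take $\Theta(\lg k)$ doublings. The transfers preserve what has been learned, up to an amortized constant number of doublings.

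A flip may also occur between two useful copies, arbitrarily often and at no cost to the optimum. For this reason only half of the removed mass is transferred. Indeed, the sizes $|\bar u|$ above sum to $|c|-1$, so a flip adds at most $(a+b)/2$ in total.

### C. Analysis of the Labeling Scheme

Fix an epoch. We view the offline schedule as a sequence of *operations*, each adding or removing one copy of a page. It begins with at most $k$ additions that build its cache at the start of the epoch. The number of operations is
$$Q\le2\,\mathrm{OPT}_e+k.$$
The operations for a request take place before we process that request.

Fix a page $p$. A node is *live* if the offline cache has $p$ in one of its slots, and *dead* otherwise. A live node whose pointer leads to a dead child is an *exit*. The *live pointer* of a live internal node is its pointer, except at an exit, where it leads to the other child.

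The live pointers partition the live nodes into downward paths, each ending at a live leaf. If such a path starts at $t$ and ends at slot $s$, we *assign* the label $\mathrm{rep}(t)$ to $s$. No pointer leads to $t$, so different paths yield different labels. Thus, over all pages, each label is assigned to at most one slot and each slot receives at most one label. This assignment is used only in the analysis.

While we process $(p,S)$, all nodes from $r$ to $S$ are live. Hence every flip is toward a live child. We call a flip at an exit a *correction*.

**Lemma 5.** *The assignment has the following properties.*

*(i) An offline operation changes the assignment of at most two labels, and at most one label becomes newly assigned.*

*(ii) A flip that is not a correction changes no assignment. In such a flip, $\lambda$ is assigned inside $\bar c$ and $\lambda'$ is assigned inside $c$.*

*(iii) A correction passes one slot of $c$ from $\lambda$ to the previously unassigned label $\lambda'$, and changes no other assignment.*

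*(iv) During the reset at $c$, the label $\mathrm{rep}(r)$ is assigned to a slot in $c$.*

*Proof.* (i) Suppose $p$ is added to slot $s$. If the root was dead, one new path appears. Otherwise, let $w$ be the lowest previously live ancestor of $s$, and let $x$ be its child containing $s$. If $w$ points to $\bar x$, a new path from $x$ to $s$ appears. If $w$ points to $x$, the path through $w$ is redirected to $s$, and its old lower part becomes a new path starting at $\bar x$. In each case one label becomes assigned and at most one other label moves. A removal reverses this process.

(ii) and (iii) Let $w$ be the parent of $c$. Because we visit nodes from the top down, both the pointers and the live pointers lead from $r$ to $w$. The flip changes $\mathrm{rep}(\cdot)$ only at nodes on this path, and $r$ is the only one of them that starts a live path.

If $\bar c$ is live, then before the flip the path from $r$ continues into $\bar c$ with label $\lambda$, and a second path starts at $c$ with label $\lambda'$. After the flip, the path from $r$ continues into $c$ with label $\lambda'$, and a second path starts at $\bar c$ with label $\lambda$. The assignment is the same.

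If $\bar c$ is dead, the live paths do not change. The path from $r$ passes through $c$, and its label changes from $\lambda$ to $\lambda'$.

(iv) At this point the live path from $r$ passes through $c$. ∎

**Lemma 6.** *The number $E$ of corrections is at most $(\lg k+1)Q$. Moreover, $n\le(\lg k+2)Q$.*

*Proof.* Let $\Psi$ count, over all pages, the exits and the dead nodes that point to a light child. Initially $\Psi=0$. A correction decreases $\Psi$ by 1, and other flips leave it unchanged.

Consider an operation at slot $s$, and an internal node $x$ whose liveness changes. The child of $x$ not containing $s$ is dead. So when $x$ is live, it is counted exactly if it points away from $s$. When $x$ is dead, it is counted exactly if it points to its light child. These conditions agree unless the child containing $s$ is light, which happens for at most $\lg k$ nodes.

The only other node that can be affected is the lowest ancestor of $s$ that stays live. Hence an operation increases $\Psi$ by at most $\lg k+1$, which bounds $E$.

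Every touched label has been assigned, by Lemma 5(iv). Labels become assigned at most $Q+E$ times, so $n\le Q+E$. ∎

**Lemma 7.** *The doubling loop always terminates, and the total mass $D$ that it adds in the epoch is $O(Q\lg k)$.*

*Proof.* The *witness* of a label is the highest node that contains its home but not its assigned slot. An unassigned label has witness $r$, and a label assigned to its home has no witness. Define
$$\varphi(z)=\max\Big\{0,\ \lg\frac{3}{z+\delta}\Big\}.$$
A label $\lambda$ with witness $u$ has potential $\varphi(z_\lambda(u))+\lg|\bar u|$, where the second term is omitted if $u=r$. A label with no witness has potential 0. Let $\Phi\ge0$ be the sum of these potentials. Initially $\Phi=0$, since $\varphi(3)=0$. We consider each way in which $\Phi$ can change.

*Offline operations.* Each label has potential $O(\lg k)$. By Lemma 5(i), an operation increases $\Phi$ by $O(\lg k)$.

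*Resets, and flips that are not corrections.* By Lemma 5(ii) and (iv), no witness changes and no witness variable is decreased. So $\Phi$ does not increase.

*Corrections.* Suppose a transfer of size $\alpha z$ is due to some variable, where $0<\alpha\le1$. Whether or not the transfer is skipped, the resulting value $z'$ satisfies
$$z'+\delta\ \ge\ \max\{\alpha z,\delta\}\ \ge\ \frac\alpha2(z+\delta).$$
Therefore
$$\varphi(z')\le\varphi(z)+\lg(2/\alpha).\tag{1}$$

Before the correction, $\lambda$ has witness $\bar c$ and $\lambda'$ has witness $r$. Their total potential is $\varphi(b)+\lg|c|+\varphi(a)$.

Afterwards, $\lambda$ has witness $r$. By (1), its potential is at most $\varphi(a)+2$. The label $\lambda'$ has either no witness or a witness $u\subsetneq c$. In the latter case, (1) bounds its potential by
$$\varphi(b)+\lg\frac{4|c|}{|\bar u|}+\lg|\bar u|\ =\ \varphi(b)+\lg|c|+2.$$
So a correction increases $\Phi$ by at most 4.

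*Doublings.* Let $d=|A|-|V|$. The violation of Property 2 says that $\sum_{\lambda\in A}y_\lambda(V)<d$, so $d\ge1$. The mass added is at most
$$\sum_{\lambda\in A}\big(y_\lambda(V)+k\delta\big)\ \le\ d+(d+k)k\delta\ \le\ 2d.$$

At most $|V|$ labels are assigned inside $V$. Hence at least $d$ labels of $A$ have a witness containing $V$. Their witness variables are below 1. None of these variables is exempt from the update, because $\lambda^*$ is assigned inside $S$. The update doubles $z+\delta<3/2$, so it lowers $\varphi(z)$ by exactly 1. Thus $\Phi$ falls by at least $d$.

It follows that the loop terminates, and that $D$ is at most twice the total increase of $\Phi$. This increase is $O(Q\lg k)+4E=O(Q\lg k)$ by Lemma 6. ∎

*Proof of Lemma 4.* A request touches at most one new label per visited node, so $n\le6k^2+k\le7k^2$. Every increase of a variable is at least $\delta$, and every decrease takes a value of at least $\delta$ to 0. This proves (a).

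Let $R$ be the total mass removed from variables. Transfers add at most $R/2$, and the touched labels start with total mass $3n$. Therefore $R\le3n+D+R/2$, that is, $R\le6n+2D$. It follows that $\Delta\le D+3R/2\le4D+9n$. Lemmas 6 and 7 now give (b).

In a complete epoch,
$$6k^2\le n\le(\lg k+2)Q\le2k(2\,\mathrm{OPT}_e+k),$$
which gives (c). ∎

### D. Slot Placement

A *job* is an object associated with a node of $T$. It may be matched to any slot in that node. A collection of jobs is *feasible* if, for every node $V$, at most $|V|$ jobs have their node contained in $V$. By Hall's theorem and laminarity, this is equivalent to the existence of a matching that covers all jobs.

**Lemma 8.** *Under insertions and deletions of jobs, a deterministic algorithm can maintain a matching that gains $O(\lg k)$ new pairs per update, and that covers all jobs whenever they are feasible.*

*Proof.* We first build a fixed hierarchy on $T$ and then maintain the matching inside it.

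*The hierarchy.* A *piece* is a connected set of nodes of $T$. An *outlet* of a piece is a node outside it whose parent is inside it. We split $T$ recursively into single nodes. Each split deletes one edge of a piece and produces an upper piece $U$ and a lower piece $L$. We ensure that every piece with at least two nodes has at most one outlet.

Consider a piece with $m\ge2$ nodes. If it has no outlet, it is a binary subtree. We delete an edge that leaves at most $(2m+1)/3$ nodes on each side.

If it has one outlet, consider the path from its top to the parent of the outlet. Give each node on this path weight one plus the size of the subtree hanging from it, and let $x$ be a weighted median. Split off the part above $x$, and then the part starting at the next path node, if these parts exist. Each has at most $m/2$ nodes and one outlet. Next separate $x$ from its hanging subtree. That subtree has no outlet, so it can be split as above.

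Four levels thus reduce the size to at most $(2m+1)/3$, and the hierarchy has depth $O(\lg k)$.

*The matching.* A job belongs to the pieces containing its node, and a slot belongs to the pieces containing its leaf. Pairs are formed from the bottom of the hierarchy upward. Jobs and slots that are not paired within a piece are its *leftovers*.

At a leaf of $T$, we pair the slot with one job located there, if there is one. At a piece split into $U$ and $L$, the *eligible* elements are:

- the leftover slots of $L$;
- the leftover jobs of $U$ whose nodes are ancestors of the top of $L$.

Every eligible job can use every eligible slot, and we keep a maximal matching between them. By induction, the following invariant holds:

> (∗) No leftover job of a piece can use a leftover slot of the same piece.

*Updates.* An update changes the leftovers of one single-node piece by one element, and creates at most one pair there. Suppose that one element enters or leaves the leftovers of $U$ or $L$.

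- An entering eligible element is paired with an unpaired eligible element of the opposite kind, if one exists.
- A leaving element that was paired frees its partner, which is then treated as entering.

In every case at most one pair is created, and the leftovers of $U\cup L$ change by exactly one element. So each level creates at most one pair.

*Correctness.* Suppose the current jobs are feasible. List the pairs from the bottom of the hierarchy upward. We show that every prefix of the list extends to a matching $N$ covering all jobs. Pairs at leaves are forced. So consider the next pair $(j,s)$, formed at $U\cup L$, and suppose that $N$ matches $j$ to $s'\ne s$.

If $s$ is free in $N$, move $j$ to $s$. Otherwise $N$ matches $s$ to some job $j'$. Neither $j'$ nor $s'$ occurs in an earlier pair. By (∗) for $L$, the job $j'$ does not belong to $L$, so its node is an ancestor of the top of $L$. We claim that $j'$ can use $s'$.

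This is clear if the node of $j'$ contains the node of $j$. Otherwise both nodes lie in $U$ and are distinct, so the top of $L$ is the only outlet of $U$. By (∗) for $U$, the slot $s'$ does not belong to $U$. It therefore lies under this outlet, and so it lies inside the node of $j'$. This proves the claim, and we exchange the slots of $j$ and $j'$.

At the end, $N$ contains all of our pairs. If a job were left over in $T$, then $N$ would match it to a leftover slot, contradicting (∗). ∎

### E. Algorithm Definition and Analysis

We round the fractional solution by giving each label at most one *block*, which is a node containing its home.

- A label blocked at $r$ is not cached.
- A label blocked at $v\ne r$ is a job whose node is the parent of $v$.
- A label with no block is a job whose node is its home.

A label is *inside* $V$ if it is a job whose node is contained in $V$. Equivalently, its home is in $V$ and it has no block containing $V$.

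The blocks are *valid* if the jobs are feasible and $\lambda^*$ is inside $S$. Given valid blocks, we match the jobs by Lemma 8 and put page $p$ in every slot matched to a label of $p$. This serves the request. Changing one block takes at most one deletion and one insertion, so it costs $O(\lg k)$.

Each epoch starts with an empty cache and with all labels blocked at $r$. We give two rules for choosing the blocks.

**Deterministic rounding.** Let $\theta=1/(2k+2)$. After the fractional update, if $\lambda^*$ is not inside $S$, *clear* its block.

Then, while some node $V$ has more than $|V|$ labels inside it, choose $|V|+1$ of them. By Property 2, one of these labels $\mu$ has $y_\mu(V)\ge1/(|V|+1)\ge2\theta$. *Raise* the block of $\mu$ to the highest node $v$ with $y_\mu(v)\ge\theta$.

**Lemma 9.** *This rule produces valid blocks and makes $O(n+k\Delta)$ block changes per epoch.*

*Proof.* A raise moves a block strictly upward, so the loop ends with feasible jobs. By Property 1, the label $\lambda^*$ is never given a block containing $S$. Hence the blocks are valid.

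Suppose the block of $\mu$ is raised to $v$, and consider the next change to this block.

- If it is a clearing, then $y_\mu(v)$ has fallen from at least $\theta$ to 0.
- If it is a raise, then $y_\mu$ at the parent of $v$ has grown from below $\theta$ to at least $2\theta$.

In both cases, the variables of $\mu$ have changed by at least $\theta$ in between. So at most $\Delta/\theta$ changes follow a raise.

Every other change is either the first change of a touched label or follows a clearing. There are at most $n+\Delta/\theta$ clearings. The total is therefore at most $2n+2\Delta/\theta$. ∎

**Randomized rounding.** Let $\beta=12\ln(2k)$. In each epoch, give every variable an independent threshold $\tau_{\lambda,v}$, uniform in $(0,1]$. The *sampled block* of $\lambda$ is the highest node $v$ with $\tau_{\lambda,v}\le\beta z_\lambda(v)$, if there is one.

We always run the algorithm of Lemma 8 on the sampled jobs, and we use its matching when these jobs are feasible. When they are not, we use the *backup blocks*, which block each label at its highest positive variable. We then use a fixed matching of the backup jobs that depends only on the current variables.

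**Lemma 10.** *This rule serves every request, and its expected cost in an epoch is $O(\Delta\lg^2k)$.*

*Proof.* Under either choice of blocks, untouched labels are blocked at $r$, and $\lambda^*$ is inside $S$ by Property 1.

Fix a request and a node $V$ with $g=|L_V|-|V|\ge1$. Property 2 gives
$$\sum_{\lambda\in L_V}\min\{1,y_\lambda(V)\}\ge g.$$
Form groups of labels as follows. Each label with $y_\lambda(V)\ge1/2$ is a group by itself. Collect the other labels greedily, closing a group as soon as its $y$-values sum to at least $1/2$. Each group contributes at most 1 to the displayed sum, and the ungrouped labels contribute less than $1/2$. Hence there are at least $g$ groups.

If every group has a member with a block containing $V$, then at most $|V|$ labels are inside $V$. This always holds for the backup blocks, so they are valid. For the sampled blocks, a given group fails with probability at most $e^{-\beta/2}=(2k)^{-6}$. There are fewer than $2k$ nodes, each with at most $7k^2$ groups. So the sampled jobs are infeasible with probability at most $14k^3(2k)^{-6}$.

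The variables do not depend on the thresholds. A change of size $\varepsilon$ in a variable changes the sampled block with probability at most $\beta\varepsilon$. The maintained matching therefore gains $O(\beta\Delta\lg k)$ new pairs in expectation.

The cache changes only at requests that change a variable. By Lemma 4(a), there are at most $\Delta/\delta=2k^2\Delta$ such requests. If the sampled jobs are infeasible just before or just after such a request, we pay at most $k$. The expected total of these payments is at most
$$2k^2\Delta\cdot28k^3(2k)^{-6}\cdot k\ \le\ \Delta.$$
At all other requests, we pay only for new pairs of the maintained matching. ∎

*Proof of Theorem 2.* By Lemmas 4, 8, and 9, the deterministic algorithm pays $O((\mathrm{OPT}_e+k)\,k\lg^2k)$ in an epoch. By Lemmas 4 and 10, the randomized algorithm pays $O((\mathrm{OPT}_e+k)\lg^3k)$ in expectation. Every epoch except possibly the last has $\mathrm{OPT}_e\ge k$. Summing over the epochs proves both bounds. ∎

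## III. Paging with laminar page sets (PageLaminar)

In this section we prove the upper bounds in Theorem 1. The algorithm remembers, across phases, a small set in which to look for each useful page. It pays $h$ once for each such set, instead of once for each fault.

### A. Algorithm Definition

Within a *phase*, the inclusion-minimal sets requested so far are called *targets*. Targets are pairwise disjoint. Each request does one of three things: it contains a target, it lies strictly inside a target, or it is disjoint from all targets.

In the second case we say that the target *shrinks*, and it keeps its identity. In the third case a new target is created. A request that would create a $(k+1)$st target starts the next phase. Thus a complete phase ends with exactly $k$ targets.

The algorithm maintains pairwise disjoint members of $\mathcal P$ called *anchors*, each with one designated page. On request $P$, it updates them as follows.

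- If $P$ lies strictly inside an anchor, that anchor shrinks to $P$, and its designated page is replaced if necessary.
- If $P$ is disjoint from all anchors, $P$ becomes a *new* anchor.

Every set requested in the phase contains an anchor, and none lies strictly inside an anchor. Consequently, an anchor that was created or shrunk in the current phase is itself a target. Every other anchor is inside a target or disjoint from all targets.

The first phase starts with no anchors, and we cache the designated pages of all its anchors. Every later phase starts with $k$ *old* anchors, which we put in some order. The deterministic algorithm uses an arbitrary order, and the randomized algorithm uses a fresh uniformly random order.

The *guard* of a target is its last anchor in this order. A new anchor is alone in its target and is its guard. If $m'$ new anchors have been created so far in the phase, we cache the designated pages of all anchors except the first $m'$ non-guards. These $m'$ anchors are *absent*.

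There are $k+m'$ anchors and at most $k$ guards, so this rule is well defined and uses $k$ slots. Every request contains a cached guard and is therefore served. At the end of a complete phase, we keep the $k$ guards and discard the other anchors. This leaves the cache unchanged.

### B. Algorithm Analysis

Let $m_i\le k$ be the number of new anchors in phase $i$. We first charge these anchors to the optimum.

**Lemma 11.** *On every run, the sum of $m_i$ over the complete phases $i\ge2$ is at most $3\,\mathrm{OPT}$.*

*Proof.* Let $c_i$ be the offline cost in phase $i$. Let $I_i$ be the set of pages in the offline cache at any time during that phase, including its start. Let $d_i$ be the number of anchors kept after phase $i$ that are disjoint from $I_i$. Then $d_1=0$.

Fix a complete phase $i\ge2$. Put $J=I_{i-1}\cup I_i$ and $c=c_{i-1}+c_i$, so that $|J|\le k+c$. Consider the $k+m_i$ anchors at the end of the phase, and call an anchor *void* if it is disjoint from $J$. An anchor created or shrunk in this phase meets $I_i$. So every void anchor is an unchanged old anchor, and there are at most $d_{i-1}$ void anchors.

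We claim that a target with $j$ anchors contains at least $j$ pages of $J$. This is clear for $j=1$. If $j\ge2$, the anchors are unchanged old anchors, so they lie in $j$ different final targets of phase $i-1$. The current target meets at least two of these disjoint sets. By laminarity it contains all $j$ of them, and each contains a page of $I_{i-1}$. This proves the claim.

Let $j_1,\dots,j_k$ be the numbers of anchors in the $k$ targets. Let $o$ be the number of non-void anchors outside all targets. By the claim, $\sum_t j_t+o\le k+c$. The number of non-void anchors that we discard is therefore at most
$$\sum_t(j_t-1)+o\le c.$$
We discard $m_i$ anchors in total, so at most $d_{i-1}-m_i+c$ void anchors are kept.

A kept anchor that is not void but is disjoint from $I_i$ contains a page of $I_{i-1}\setminus I_i$. There are at most $c_{i-1}$ such pages. Hence
$$d_i\le d_{i-1}-m_i+2c_{i-1}+c_i.$$
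Summing over the phases proves the lemma. ∎

Next we identify the loads made in a phase after the first. The cache can change only when a target is created or shrinks. Let $x$ be the guard of this target afterwards, and let $x'$ be its previous guard, if it had one.

If $x$ has just been created, then $m'$ increases by one and at most one non-guard is added. All absent anchors remain absent, so we load only the page of $x$.

Otherwise, suppose $x\ne x'$. Then $x$ was a non-guard, and it precedes $x'$ if $x'$ exists. If $x$ was cached, the set of absent anchors does not change. If $x$ was absent, we load it and evict one other anchor. We call this a *fault*.

Apart from these loads, we pay at most 1 when an anchor shrinks. An anchor shrinks at most $h-1$ times in its life. The total cost is therefore at most $h$ per anchor, plus the number of faults.

**Lemma 12.** *Consider a phase after the first, with $m$ new anchors. It has at most $km$ faults under any order. Under a uniformly random order, it has at most $4m(H_k+h)$ faults in expectation.*

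*Proof.* Condition on the old anchors at the start of the phase. The evolution of the targets and anchors, and hence $m$, does not depend on the order.

An *event* of a target is a request that creates it or reduces its set of anchors, and that leaves it with $j\ge1$ old anchors. Faults occur only at events. A target has at most $h$ events, and they have distinct values of $j$.

At a fault, the last of these $j$ anchors was absent, so all $j$ were absent. Thus $j\le m$. Each target therefore has at most $m$ faults, which proves the first bound.

Once a target has exactly one anchor, it always has exactly one and has no further events. Number the targets $1,2,\dots$ in the order in which they reach this state, putting those that never do last.

Consider an event of target $t$. Let $F$ be the set of old anchors that are not alone in a target just before the event. At most $t-1$ targets have a single anchor at that time, so $|F|\ge k-t+1$. The set $F$ does not depend on the order. It contains every non-guard, and it contains the $j$ anchors of the event.

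Fewer than $m$ non-guards precede an absent anchor. Each guard in $F$ that precedes it is itself preceded by a non-guard from its own target, so there are fewer than $m$ such guards. Thus every absent anchor is among the first $2m$ members of $F$. If $k-t+1\ge4m$, the probability of a fault is at most
$$\Big(\frac{2m}{k-t+1}\Big)^j.$$

Summing over the distinct values of $j$, such a target has at most $4m/(k-t+1)$ faults in expectation. These bounds sum to at most $4mH_k$. There are at most $4m$ other targets, and each has at most $h$ faults. ∎

The first and last phases create at most $k$ anchors each. By Lemma 11, at most $3\,\mathrm{OPT}+2k$ anchors are created in total. By Lemma 12, the deterministic algorithm pays at most
$$(h+k)(3\,\mathrm{OPT}+2k),$$
and the randomized algorithm pays at most
$$(5h+4H_k)(3\,\mathrm{OPT}+2k)$$
in expectation. This proves the upper bounds in Theorem 1.

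## References

[1] N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder, and J. Naor. The online set cover problem. *SIAM J. Comput.*, 39(2), 2009.

[2] S. Alstrup, J. Holm, K. de Lichtenberg, and M. Thorup. Maintaining information in fully dynamic trees with top trees. *ACM Trans. Algorithms*, 1(2), 2005.

[3] N. Bansal, N. Buchbinder, and J. Naor. A primal-dual randomized algorithm for weighted paging. *J. ACM*, 59(4), 2012.

[4] N. Bansal, J. Naor, and O. Talmon. Efficient online weighted multi-level paging. In *SPAA*, 2021.

[5] G. S. Brodal, L. Georgiadis, K. A. Hansen, and I. Katriel. Dynamic matchings in convex bipartite graphs. In *MFCS*, 2007.

[6] N. Buchbinder, S. Chen, and J. Naor. Competitive algorithms for restricted caching and matroid caching. In *ESA*, 2014.

[7] J. Castenow, B. Feldkord, T. Knollmann, M. Malatyali, and F. Meyer auf der Heide. The $k$-server with preferences problem. In *SPAA*, 2022.

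[8] A. Chiplunkar and S. Vishwanathan. Metrical service systems with multiple servers. *Algorithmica*, 71(1), 2015.

[9] M. Chrobak, S. Haney, M. Liaee, D. Panigrahi, R. Rajaraman, R. Sundaram, and N. E. Young. Online paging with heterogeneous cache slots. In *STACS*, 2023. Journal version in *Algorithmica*; arXiv:2206.05579.

[10] E. Feuerstein. Uniform service systems with $k$ servers. In *LATIN*, 1998.

[11] A. Fiat, R. M. Karp, M. Luby, L. A. McGeoch, D. D. Sleator, and N. E. Young. Competitive paging algorithms. *J. Algorithms*, 12(4), 1991.

[12] J. Hwang. Tight bounds for randomized generalized $k$-server on uniform metrics. arXiv:2610.37192, 2026.

[13] D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 26(3), 1983.

[14] D. D. Sleator and R. E. Tarjan. Amortized efficiency of list update and paging rules. *Commun. ACM*, 28(2), 1985.

## Appendix: PageLaminar lower bound (Theorem 1)

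The family of singletons gives ordinary paging, with lower bounds of $k$ for deterministic algorithms [14] and $H_k$ for randomized algorithms [11]. It remains to prove a lower bound of $\Omega(h)$. Such a bound was observed in [9]; we include a proof for every $k$.

Take a complete $2k$-ary tree with $h$ levels whose leaves are pages. Let $\mathcal P$ consist of the leaf sets of its nodes. In each round, choose a uniformly random leaf and request its $h$ ancestors from the root down, ending with the leaf itself. The optimum pays at most 1 per round by loading that leaf.

Each request after the first in a round is a uniformly random child of the preceding request, independent of the current cache. At most $k$ of the $2k$ children contain a cached page. So any online algorithm must load a page with probability at least $1/2$, and it pays at least $(h-1)/2$ per round in expectation.

Letting the number of rounds grow gives a lower bound of $(h-1)/2$, even for randomized algorithms. Combining it with the paging bounds gives $\Omega(h+k)$ and $\Omega(h+\log k)$, which completes the proof of Theorem 1. ∎
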